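\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Non-Abelian Holonomy Shaking and the Bulk Quantum Metric of Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holonomy shaking extracts the quantum metric of a hyperbolic lattice, but so far only for Abelian Bloch states, which have no weight in the infinite system. In this Letter, we remove that restriction. We show that scalar hopping phases on a finite cluster determine the full quantum geometric tensor of any of its rank-$d$ sectors, along all $2d^2(g-1)+2$ directions of the genus-$g$ Brillouin zone. We then prove that, as the rank or the cluster grows, the normalized trace of the metric converges to a real-space sum $\GG$ whose kernel is $\ln\cosh(r/2)$, with $r$ the geodesic distance. This bulk metric can be measured on an open flake by on-site modulation alone. It obeys $\GG\geq|C|/2\pi$, where $C$ is the Chern number, and the constant is optimal.
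\end{abstract}

\maketitle

\emph{Introduction---}The quantum geometric tensor (QGT) records how Bloch states change across the Brillouin zone~\cite{provost}. Its antisymmetric part fixes the Hall conductance~\cite{tknn}. Its symmetric part, the quantum metric, controls the spread of Wannier functions and the stiffness of flat-band superfluids~\cite{marzari,peotta}. In Euclidean crystals, the Chern number bounds the integrated metric from below~\cite{roy,peotta}, and both can be read off from the absorption of a shaken lattice~\cite{souza,tran,ozawa}.

Hyperbolic lattices, realized in resonator and circuit networks~\cite{kollar,chen}, raise the same questions in curved space. Because their translations do not commute, hyperbolic band theory (HBT) has a separate Brillouin zone for each dimension $d$ of the irreducible representations~\cite{hbt,automorphic}. The Abelian states, with $d=1$, have vanishing weight in the infinite lattice~\cite{mosseri}. The bulk spectrum is instead recovered from large ranks~\cite{shankar} or from suitable large clusters~\cite{lux,supercell}.

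Mahmoud, Sorbello, Thomale, and Rayan recently introduced holonomy shaking, which extracts the metric of the Abelian sector from modulated hopping phases~\cite{source}. They left the extension to higher rank open. The QGT has been formulated on local slices of the non-Abelian zones~\cite{rayan} and for the continuum hyperbolic Hall problem~\cite{lll}, and the Hall response of a lattice can be computed from Abelian states alone~\cite{sun}. To our knowledge, neither a higher-rank protocol nor a bulk limit of the metric has been obtained. There are three obstacles. The non-Abelian momentum directions are matrix-valued gauge fields, whereas experiments modulate scalar phases. The number of directions diverges with the rank. Finally, a finite fraction of any open sample lies on its boundary.

In this Letter, we address all three. We reconstruct the complete QGT of every sector of every normal cluster from scalar drives. We obtain the thermodynamic limit of its trace in closed form and show that Abelian states cannot determine it. We then give a drive that measures this limit on open flakes and yields a sharp topological bound. All results are analytic, and their proofs are in the End Matter.

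\emph{Quantum Geometry Beyond the Abelian Sector---}Let the translation group $\Gamma$ act freely on the Poincar\'e disk $\DD$ of curvature $-1$, with a compact quotient of genus $g\geq2$. A fundamental domain $\FF$ has area $A=4\pi(g-1)$. The orbitals form a set $\Lambda$ on which $\Gamma$ acts freely, with a finite unit cell $\Lambda_0$. They have positions $z_x\in\DD$, with $z_{\gamma x}=\gamma z_x$, and geodesic separations $r_{xy}$. The Hamiltonian has finite range and satisfies $H_{\gamma x,\gamma y}=H_{xy}$. We set $\hbar=1$.

For a unitary representation $\rho$ of rank $d$, the Bloch Hamiltonian $H_\rho$ is the action of $H$ on functions $\psi:\Lambda\to\mathbb{C}^d$ with $\psi(\gamma x)=\rho(\gamma)\psi(x)$, normalized over $\Lambda_0$. We denote its eigenpairs by $(E_n,\psi_n)$ and fill the levels $E_n\leq\mu$. The irreducible $\rho$, taken up to conjugation, form a manifold of real dimension $2N$, where $N=d^2(g-1)+1$.

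For $d>1$, differentiating the band projector with respect to the matrices $\rho(\gamma)$ does not define a tensor on this manifold: a conjugation fixes the point but rotates the projector. Hodge theory removes the ambiguity. Each tangent vector is represented by a unique Hermitian-matrix-valued harmonic one-form $a$ on $\DD$ with $\gamma^*a=\rho(\gamma)a\rho(\gamma)^\dagger$, and has the norm $\|a\|^2=\int_\FF\tr(a^\dagger\wedge{*a})$~\cite{ns,goldman}. Writing $a=dX$, we have $X(\gamma z)=\rho(\gamma)X(z)\rho(\gamma)^\dagger+c(\gamma)$ for constant matrices $c(\gamma)$. To first order in $\varepsilon$, multiplication by $e^{i\varepsilon X}$ therefore carries the Bloch functions of $\rho$ to those of $e^{i\varepsilon c}\rho$. Under this identification, $H_\rho$ changes by $\varepsilon J(a)$, where
\begin{equation}
[J(a)\psi](x)=i\sum_yH_{xy}\,a_{xy}\,\psi(y),\quad a_{xy}=\int_{z_x}^{z_y}a.
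\label{eq:J}
\end{equation}
First-order perturbation theory gives the QGT of the filled bands,
\begin{equation}
G_\rho(a,b)=\sum_{E_n\leq\mu<E_m}\frac{\overline{J(a)_{mn}}\,J(b)_{mn}}{(E_m-E_n)^2},
\label{eq:G}
\end{equation}
whose real part is the quantum metric. We also allow complex combinations of tangent vectors, for which $J(a)^\dagger=J(a^\dagger)$. These split into $N$ holomorphic and $N$ antiholomorphic directions.

As in Euclidean space, the metric depends on the orbital positions~\cite{huhtinen}, and our results hold for every choice. For $d=1$, with all orbitals of a cell placed at one point, $a_{xy}$ is a period of $a$, and Eq.~\eqref{eq:G} yields the metric of Ref.~\cite{source}.

\emph{Holonomy Shaking on Non-Abelian Clusters---}Given a scalar complex harmonic form $\alpha$, we drive the hoppings as
\begin{equation}
H_{xy}\to H_{xy}e^{i\theta_{xy}(t)},\quad\theta_{xy}(t)=\varepsilon f(t)\,\alpha_{xy}+\text{c.c.}
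\label{eq:drive}
\end{equation}
These phases put no flux through any contractible loop. Let $\Delta>0$ be a lower bound on the gap of interest, and let $W=2\max_x\sum_y|H_{xy}|$, which bounds all transition energies. We choose a pulse whose transform $\hat f(\omega)=\int dt\,f(t)e^{i\omega t}$ is smooth, has compact support in $\omega>0$, and equals $1/\omega$ on $[\Delta,W]$. Similar filters are used in quasiadiabatic continuation~\cite{hastings}. The pulse promotes $\varepsilon^2S(\alpha)+O(\varepsilon^3)$ particles across $\mu$, where
\begin{equation}
S(\alpha)=\sum_{E_n\leq\mu<E_m}|\hat f(E_m-E_n)|^2\,|J(\alpha)_{mn}|^2
\label{eq:S}
\end{equation}
and the levels are those of the driven system. If its gap is at least $\Delta$, the weight is exactly that of Eq.~\eqref{eq:G}. No frequency scan is needed, and truncating the pulse to $|t|\leq t_0$ causes an error smaller than any power of $1/t_0$. The corresponding error in Ref.~\cite{source} is of order $1/(\Delta t_0)$.

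Now take a cluster with an arbitrary finite translation group $Q=\Gamma/\Gamma_{\rm PBC}$. Let $\rho$ be an irreducible representation of $Q$ for which $H_\rho$ has a gap of at least $\Delta$ at $\mu$. The cluster contains $d$ copies of this sector. A unit vector $u\in\mathbb{C}^d$ selects the copy
\begin{equation}
(W_u\psi)(x)=\sqrt{d/|Q|}\;u^\dagger\psi(x).
\label{eq:W}
\end{equation}
The key observation is that every matrix element $\alpha=v'^\dagger a\,u'$ of a tangent vector $a$ is a scalar harmonic form on the cluster. It is therefore an admissible drive, although it generally breaks translation symmetry.

We prepare the filled levels of copy $u$, apply this drive, and count only the particles that arrive in the empty levels of copy $v$. We average the coefficient of $\varepsilon^2$ over uniformly random unit vectors in four ways. In $S_{11}$ we set $v'=v$ and $u'=u$. In $S_{10}$ and $S_{01}$ we impose only the first or only the second equality, and in $S_{00}$ all four vectors are independent. Appendix A proves the exact relation
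\begin{equation}
\begin{aligned}
G_\rho(a,a)={}&(d+1)^2S_{11}+d^2S_{00}\\
&-d(d+1)(S_{10}+S_{01}).
\end{aligned}
\label{eq:tomography}
\end{equation}
Since $a$ may be complex, polarization gives every component $G_\rho(a,b)$, both real and imaginary. The averages have degree at most two in each vector and in its conjugate, so a finite $2$-design can replace the sphere, as in shadow tomography~\cite{shadows}. For $d=1$ the four signals coincide, and Eq.~\eqref{eq:tomography} reduces to Abelian holonomy shaking.

\emph{The Quantum Metric of the Infinite Lattice---}From here on, suppose that $\mu$ lies inside a gap of $H$ on $\ell^2(\Lambda)$ of width at least $\Delta$, and let $P$ be the Fermi projector. We approach the infinite lattice in either of two ways.

(i) We take irreducible representations with $\tr\rho(\gamma)/d\to0$ for each $\gamma\neq1$, and evaluate Eq.~\eqref{eq:S} for $H_\rho$ and its $2N$ tangent directions.

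(ii) We take finite-index subgroups $\Gamma_{\rm PBC}$ such that the fraction of cosets fixed by each $\gamma\neq1$ tends to zero. We fill the whole cluster and drive it along its own $2N$ scalar harmonic forms, where $N$ is now the genus of the cluster. This requires no resolution of sectors.

Condition (ii) includes the converging boundary conditions of Ref.~\cite{lux}, and almost all states of such clusters lie in sectors that satisfy (i). In both cases, let $\Tr S$ be the sum of $S$ over an orthonormal basis of the $2N$ directions. Our central result, proved in Appendix C, is
\begin{equation}
\lim\frac{\Tr S}{N}=\GG\equiv\frac4A\sum_{x\in\Lambda_0}\sum_{y\in\Lambda}|P_{xy}|^2\ln\cosh\frac{r_{xy}}2.
\label{eq:bulk}
\end{equation}
If the finite systems retain the gap $\Delta$, then $\Tr S$ is exactly the trace of their quantum metric. Equation~\eqref{eq:bulk} also holds when they have levels inside the gap.

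At short distances, $\ln\cosh(r/2)\simeq r^2/8$, and $\GG$ becomes $(2A)^{-1}\sum|P_{xy}|^2r_{xy}^2$. This is the real-space form of the Euclidean integrated metric~\cite{marzari,souza}. At long distances, curvature makes the kernel linear in $r$. Up to normalization, it is Calabi's diastasis of the disk~\cite{calabi}.

\emph{Open Flakes and the Chern Bound---}On an open sample, the many holonomies can be replaced by one drive pattern. For $w\in\DD$, let $\varphi_w$ be multiplication by the disk coordinate centered at $w$, $\varphi_w(z)=(z-w)/(1-\bar wz)$, and define
\begin{equation}
\begin{aligned}
R_+(w)&=\|(1-P)\varphi_wP\|_2^2,\\
R_-(w)&=\|(1-P)\bar\varphi_wP\|_2^2.
\end{aligned}
\label{eq:R}
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm on the entire lattice. Both numbers are finite without division by a volume.

With $\alpha=d\varphi_w$, the drive~\eqref{eq:drive} is gauge equivalent to the on-site potential $-\varepsilon\dot f\varphi_w+\text{c.c.}$ Along any increasing sequence of finite flakes that exhausts $\Lambda$, its total signal $S$ converges to $R_+(w)$. The opposite polarization gives $R_-(w)$. No boundary term has to be subtracted, even when edge states cross $\mu$, because the field decays fast enough to offset the exponential growth of the boundary. The limits obey (see Appendix B)
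\begin{equation}
R_+(w)-R_-(w)=C,\quad\langle R_++R_-\rangle=2\pi\GG,
\label{eq:sumrules}
\end{equation}
where $\langle\cdot\rangle$ is the area average over $w\in\FF$. The integer $C$ is the Fredholm index of $PzP$ on the range of $P$. Since $z-z/|z|$ vanishes at infinity, this is the usual flux-insertion definition of the Chern number~\cite{bellissard,ass,carey}. The first identity is a hyperbolic form of quantized circular dichroism~\cite{tran}, valid for every center $w$.

Since $R_\pm\geq0$, Eq.~\eqref{eq:sumrules} gives the lower bound in
\begin{equation}
\frac{|C|}{2\pi}\leq\GG\leq\frac4{A\Delta^2}\sum_{x\in\Lambda_0}\sum_{y\in\Lambda}|H_{xy}|^2\ln\cosh\frac{r_{xy}}2.
\label{eq:bounds}
\end{equation}
The upper bound is derived in Appendix B. Together they limit the gap of a hyperbolic Chern insulator, as their Euclidean counterparts do~\cite{onishi}.

The lower bound is saturated exactly when $R_+$ or $R_-$ vanishes. Each of $z$ and $\varphi_w$ is a uniformly convergent power series in the other, so this means that the filled subspace is invariant under multiplication by $z$ or by $\bar z$. This is the vortexability condition of Ref.~\cite{ledwith}, transferred to the disk.

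\emph{Results for Specific Lattices---}We first show that the non-Abelian directions are indispensable. Place two orbitals at each point $\gamma z_0$, and fix $\eta\in[\Gamma,\Gamma]$. Join the first orbital at $\gamma z_0$ to the second at $\gamma\eta z_0$ by a unit hopping. The lattice consists of dimers, so $|P_{xy}|=1/2$ on each bond, and
\begin{equation}
\GG=\frac2A\ln\cosh\frac{r(z_0,\eta z_0)}2.
\end{equation}
This vanishes for $\eta=1$ and is unbounded as $\eta$ varies. Yet all these models have the same Abelian Bloch Hamiltonian, and the currents along the $2g$ Abelian directions vanish in every sector. The blindness of Abelian spectra to commutators was noted in Ref.~\cite{rayan}. Here it shows that no Abelian measurement can determine the bulk metric.

Next, consider the kagome-like $\{8,3\}$ lattice of Ref.~\cite{source}, whose flat band touches the dispersive bands at the origin of the Abelian zone. On the infinite lattice, the flat band is isolated by the gap $3-\lambda>0$, where $\lambda$ is the norm of the $\{8,3\}$ adjacency operator~\cite{linegraph}. Equations~\eqref{eq:bulk}--\eqref{eq:bounds} therefore apply, and no momenta need to be excluded.

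Finally, Appendix D constructs a lattice Landau level with $|C|=1$ and $\GG=1/2\pi$, in the spirit of the Kapit--Mueller model~\cite{kapit}. Truncating its hoppings shows that, for every integer $C$, the infimum of $\GG$ over gapped finite-range models with Chern number $C$ equals $|C|/2\pi$.

\emph{Conclusion---}Holonomy shaking reaches every Bloch sector of a hyperbolic cluster using scalar phases alone. Large ranks, large clusters, and open flakes all lead to the same bulk metric, which the Chern number bounds sharply. These statements concern noninteracting particles at leading order in the drive, and we have not derived convergence rates. Equation~\eqref{eq:tomography} also requires readout that resolves individual copies, and its coefficients grow as $d^2$, so the flake protocol is the simpler route to $\GG$.

It remains to determine whether $\GG$ governs the superfluid weight of interacting hyperbolic flat bands, and whether the bands that saturate Eq.~\eqref{eq:bounds} favor fractional Hall states.

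\section*{End Matter}

\emph{Appendix A: Pulse Response and Sector-Resolved Extraction---}The drive~\eqref{eq:drive} adds $\varepsilon[fJ(\alpha)+\bar fJ(\bar\alpha)]+O(\varepsilon^2|f|^2)$ to the Hamiltonian. Since $f$ is bounded and integrable, the Dyson series converges. The amplitude for a transition with $\omega=E_m-E_n>0$ is
\[
-i\varepsilon\Big[\hat f(\omega)J(\alpha)_{mn}+\overline{\hat f(-\omega)}\,J(\bar\alpha)_{mn}\Big]+O(\varepsilon^2).
\]
The second term vanishes, which gives Eq.~\eqref{eq:S}. Truncating the pulse changes $\hat f$ by at most $\int_{|t|>t_0}|f|\,dt$. This decays faster than any power of $t_0$, because $\hat f$ is smooth and compactly supported.

By Schur orthogonality, $W_u$ is an isometry. It intertwines $H_\rho$ with the cluster Hamiltonian. The sector-resolved signal is thus the squared norm of the vector $\mathcal A$, indexed by pairs with $E_n\leq\mu<E_m$, whose components are
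\[
\mathcal A_{mn}(v,v';u,u')=\frac{\langle W_v\psi_m|J(v'^\dagger a\,u')|W_u\psi_n\rangle}{E_m-E_n}.
\]
The numerator equals
\[
\frac{id}{|Q|}\sum_{x,y}H_{xy}\,[\psi_m(x)^\dagger v]\,[v'^\dagger a_{xy}u']\,[u^\dagger\psi_n(y)],
\]
where $x$ runs over the cluster. Set $v=v'=e_\lambda$ and $u=u'=e_\nu$, and sum over an orthonormal basis in both $\lambda$ and $\nu$. The three brackets combine into $\psi_m(x)^\dagger a_{xy}\psi_n(y)$, which is $\Gamma$ invariant. All $|Q|$ cells then contribute equally, so
\begin{equation}
\Big\|\sum_{\lambda,\nu}\mathcal A(e_\lambda,e_\lambda;e_\nu,e_\nu)\Big\|^2=d^2G_\rho(a,a).
\label{eq:contraction}
\end{equation}

Let $B(v,v')$ be any vector-valued sesquilinear map, and put $B_{\lambda\kappa}=B(e_\lambda,e_\kappa)$. The second and fourth moments of a random unit vector give
\begin{align*}
d^2\,\mathbb E\|B(v,v')\|^2&=\sum_{\lambda,\kappa}\|B_{\lambda\kappa}\|^2,\\
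d(d+1)\,\mathbb E\|B(v,v)\|^2&=\sum_{\lambda,\kappa}\|B_{\lambda\kappa}\|^2+\Big\|\sum_\lambda B_{\lambda\lambda}\Big\|^2.
\end{align*}
Their difference isolates the last term. Applying this in Eq.~\eqref{eq:contraction}, first to $(v,v')$ and then to $(u,u')$, proves Eq.~\eqref{eq:tomography}.

\emph{Appendix B: Open Boundaries and Sum Rules---}Let $J_w=i[H,\varphi_w]$. On every bond, $|\varphi_w(z_x)-\varphi_w(z_y)|$ is at most a constant times $1-|\varphi_w(z_x)|^2$. The square of the latter is summable over $\Lambda$, by comparison with $\int_\DD(1-|z|^2)^2dA=4\pi$. Hence $1-|\varphi_w|^2$ and $J_w$ are Hilbert--Schmidt, uniformly for $w\in\FF$. The gap gives
\[
(1-P)\varphi_wP=\int_0^\infty ds\,e^{-sH}(1-P)[H,\varphi_w]P\,e^{sH},
\]
with an integrand of norm at most $e^{-s\Delta}\|(1-P)J_wP\|_2$. The same holds for $\bar\varphi_w$, so
\begin{equation}
R_++R_-=\|[P,\varphi_w]\|_2^2\leq\Delta^{-2}\|J_w\|_2^2.
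\label{eq:HS}
\end{equation}

Left and right multiplication by $H$ are commuting self-adjoint operations on Hilbert--Schmidt operators. The joint spectral measure $\nu_w$ of $J_w$ has moments
\[
\int E^kE'^l\,d\nu_w=\Tr(J_w^\dagger H^kJ_wH^l).
\]
Put $\Phi(E,E')=|\hat f(E-E')|^2$ for $E'\leq\mu<E$, and $\Phi=0$ otherwise. Then $\int\Phi\,d\nu_w=R_+(w)$, and exchanging $E$ and $E'$ gives $R_-(w)$.

We use the following fact twice. If positive measures on $[-W/2,W/2]^2$ converge in all moments, they converge weakly. If, moreover, the limit has no mass on the lines $E=\mu$ and $E'=\mu$, then the integrals of $\Phi$ converge, since $\Phi$ is bounded and continuous off those lines. The gap ensures this condition for $\nu_w$.

For growing flakes, the restrictions of $H$ converge strongly and those of $J_w$ converge in Hilbert--Schmidt norm. All moments therefore converge, and the two signals tend to $R_\pm(w)$.

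The dichroism is a trace formula of Helton--Howe type~\cite{helton}, which we prove directly. On the range of $P$, let $T=P\varphi_wP$, $Y_1=1-T^\dagger T$, and $Y_2=1-TT^\dagger$. Then
\begin{align*}
Y_1&=P(1-|\varphi_w|^2)P+P\bar\varphi_w(1-P)\varphi_wP,\\
Y_2&=P(1-|\varphi_w|^2)P+P\varphi_w(1-P)\bar\varphi_wP.
\end{align*}
Both are nonnegative and Hilbert--Schmidt, so $T$ is Fredholm. Its index is continuous in $w$ and hence equals $C$. The difference $Y_1-Y_2$ is trace class, with trace $R_+-R_-$.

The eigenvalues of $Y_1$ and $Y_2$ in $(0,1)$ agree, including multiplicities. The eigenvalue $1$ has multiplicities $\dim\ker T$ and $\dim\ker T^\dagger$, respectively. For $h(y)=y^2/(y+\delta)$ with $\delta>0$, this gives $\Tr[h(Y_1)-h(Y_2)]=C/(1+\delta)$. The resolvent identity also gives
\[
h(Y_1)-h(Y_2)=Y_1-Y_2-K_1(Y_1-Y_2)K_2,
\]
where $K_i=\delta(Y_i+\delta)^{-1}$. As $\delta\to0$, $K_i$ tends strongly to the projector onto $\ker Y_i$, so the last term tends to zero in trace norm. Thus $R_+-R_-=C$.

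To average over $w$, use $dA(w)=4d^2w/(1-|w|^2)^2$ and $\varphi_w'(z)=(1-|w|^2)/(1-\bar wz)^2$. Expanding in powers of $w$ and $\bar w$ yields
\begin{equation}
\int_\DD dA(w)\,\varphi_w'(z)\,\overline{\varphi_w'(z')}=\frac{4\pi}{(1-z\bar z')^2}.
\label{eq:resolution}
\end{equation}
For every automorphism $\gamma$ of the disk, $\varphi_{\gamma w}\circ\gamma$ equals $\varphi_w$ up to a constant phase. We may therefore move $z_y$ to the origin and integrate Eq.~\eqref{eq:resolution} in $z$ and $\bar z'$. Since $1-|z_x|^2=\cosh^{-2}(r_{xy}/2)$ in that frame,
\[
\int_\DD dA(w)\,|\varphi_w(z_x)-\varphi_w(z_y)|^2=8\pi\ln\cosh\frac{r_{xy}}2.
\]
The same covariance turns $\sum_{x\in\Lambda}\int_\FF$ into $\sum_{x\in\Lambda_0}\int_\DD$. For any bounded $\Gamma$-invariant operator $O$, we obtain
\begin{equation}
\big\langle\|[O,\varphi_w]\|_2^2\big\rangle=\frac{8\pi}A\sum_{x\in\Lambda_0}\sum_y|O_{xy}|^2\ln\cosh\frac{r_{xy}}2.
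\label{eq:average}
\end{equation}
Taking $O=P$ completes Eq.~\eqref{eq:sumrules}. Taking $O=H$ and using Eq.~\eqref{eq:HS} gives the upper bound in Eq.~\eqref{eq:bounds}.

\emph{Appendix C: The Thermodynamic Limit---}We treat both limits together. In case (i), let $V$ be the space of all $d\times d$ matrices. In case (ii), let $\rho$ be the permutation representation on the cosets of $\Gamma_{\rm PBC}$, and let $V$ be the diagonal matrices. Then $H_\rho$ is the cluster Hamiltonian, and equivariant $V$-valued forms are scalar forms on the cluster.

Put $D=\dim V$, write $\Ad_\gamma Z=\rho(\gamma)Z\rho(\gamma)^\dagger$, and let $Z$ run over an orthonormal basis of $V$. Each hypothesis implies
\begin{equation}
\frac1D\sum_Z\tr[Z^\dagger\rho(\gamma)Z\rho(\gamma')^\dagger]\to\delta_{\gamma,1}\delta_{\gamma',1}.
\label{eq:characters}
\end{equation}
Indeed, the left side is $\tr\rho(\gamma)\overline{\tr\rho(\gamma')}/d^2$ in case (i). In case (ii), it is the fraction of cosets fixed by both elements. In both cases $D\to\infty$.

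Let $\mathcal L$ be the Hilbert space of equivariant $V$-valued forms $a(z)dz$, with squared norm $2\int_\FF\tr(a^\dagger a)\,d^2z$. Let $\Pi$ project onto its holomorphic forms, which have an orthonormal basis $\{a^i\}$. The invariant part of $V$ is one dimensional, so Riemann--Roch gives $\operatorname{rank}\Pi=D(g-1)+1=N$.

We first approximate $\Pi$ by a local operator. For towers of coverings, the convergence of such projectors is Kazhdan's theorem~\cite{baik}. We need a matrix-valued version and use the truncation idea of Ref.~\cite{degeorge}. For $0<s<1$, define
\[
(M_sa)(z)=\frac1{\pi s^2}\int_{|\varphi_z(z')|<s}\frac{a(z')\,d^2z'}{(1-z\bar z')^2}.
\]
The kernel is Hermitian and M\"obius covariant, so $M_s$ is self-adjoint on $\mathcal L$. At $z=0$, it is the mean over a disk. Covariance then shows that $M_s$ fixes every holomorphic form, whence $M_s\Pi=\Pi M_s=\Pi$.

On $\FF\times\FF$, the kernel of $M_s$ is a finite sum of scalar kernels multiplied by operators $\Ad_\eta$. By Eq.~\eqref{eq:characters}, the cross terms in $\|M_s\|_2^2/D$ tend to zero. The diagonal terms sum to
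\[
\int_\FF\frac{d^2z}{\pi s^2(1-|z|^2)^2}=\frac{g-1}{s^2}.
\]
Since $\|M_s-\Pi\|_2^2=\|M_s\|_2^2-N$, we find
\begin{equation}
\frac1D\|M_s-\Pi\|_2^2\to(g-1)(s^{-2}-1).
\label{eq:DW}
\end{equation}

Next, fix two oriented bonds $b,b'$ in $\DD$ and an element $\gamma\in\Gamma$, and write $a_b=\int_ba$. We claim that
\begin{equation}
\frac1D\sum_i\tr\big[(a^i_b)^\dagger a^i_{b'}\rho(\gamma)\big]\to\delta_{\gamma,1}\,\kappa(b,b'),
\label{eq:covariance}
\end{equation}
where
\[
\kappa(b,b')=\int_{z\in b'}\int_{z'\in b}\frac{dz\,d\bar z'}{2\pi(1-z\bar z')^2}.
\]
By the mean value property, there is a bounded, compactly supported scalar form $\ell_b$ such that $a_b=2\int_\DD\bar\ell_b\,a\,d^2z$ for all holomorphic $a$. This integral defines a map $L_b:\mathcal L\to V$. Its norm is bounded independently of $\rho$, because the support of $\ell_b$ meets only finitely many cells.

Let $U_\gamma Z$ be the orthogonal projection of $Z\rho(\gamma)$ onto $V$. The left side of Eq.~\eqref{eq:covariance} is $D^{-1}\Tr(L_b^\dagger U_\gamma L_{b'}\Pi)$. The operator $L_b^\dagger U_\gamma L_{b'}$ has bounded norm and rank at most $D$. By Cauchy--Schwarz and Eq.~\eqref{eq:DW}, replacing $\Pi$ with $M_s$ therefore changes this expression, in the limit, by at most a constant times $(s^{-2}-1)^{1/2}$.

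Unfolding the integral gives $L_b^\dagger Z=\sum_\eta(\eta^*\ell_b)\Ad_{\eta^{-1}}Z$. Consequently,
\[
L_{b'}M_sL_b^\dagger=\sum_\eta(\ell_{b'},M_s\eta^*\ell_b)\,\Ad_{\eta^{-1}},
\]
where the sum is finite and $(\cdot,\cdot)$ is the inner product of scalar forms on $\DD$. Equation~\eqref{eq:characters} gives $D^{-1}\Tr(U_\gamma\Ad_{\eta^{-1}})\to\delta_{\gamma,1}\delta_{\eta,1}$. For $s$ close to $1$, the truncation does not affect the supports of $\ell_b$ and $\ell_{b'}$, so $(\ell_{b'},M_s\ell_b)=s^{-2}\kappa(b,b')$. Letting $s\to1$ proves Eq.~\eqref{eq:covariance}.

Now consider the positive measure
\[
\nu_\rho=\frac1D\sum_i\sum_{m,n}|J(a^i)_{mn}|^2\,\delta_{(E_m,E_n)}.
\]
Its moments are $D^{-1}\sum_i\Tr[J(a^i)^\dagger H_\rho^kJ(a^i)H_\rho^l]$. Each trace is a finite sum over lattice paths from some $x\in\Lambda_0$ to a translate $\gamma x$. A path contributes a product of hoppings multiplied by an expression of the form~\eqref{eq:covariance}. Only closed paths survive in the limit. Moreover, Eq.~\eqref{eq:resolution} states that
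\[
\kappa(b,b')=\frac1{8\pi^2}\int_\DD dA(w)\,\overline{(d\varphi_w)_b}\,(d\varphi_w)_{b'}.
\]
Resumming the closed paths and unfolding, we obtain the limiting moment
\begin{multline*}
\frac1{8\pi^2}\int_\DD dA(w)\sum_{x\in\Lambda_0}(J_w^\dagger H^kJ_wH^l)_{xx}\\
=\frac{g-1}{2\pi}\big\langle\Tr(J_w^\dagger H^kJ_wH^l)\big\rangle.
\end{multline*}
The unfolding converges absolutely because $\|J_w\|_2$ is bounded on $\FF$. Thus $\nu_\rho$ converges in moments to $(g-1)\langle\nu_w\rangle/2\pi$.

We integrate $\Phi$ as in Appendix B and use $N/D\to g-1$. The adjoints $(a^i)^\dagger$ form an orthonormal basis of the antiholomorphic directions, and passing to them exchanges $E$ and $E'$. Hence
\[
\frac1N\sum_iS(a^i)\to\frac{\langle R_+\rangle}{2\pi},\quad
\frac1N\sum_iS\big((a^i)^\dagger\big)\to\frac{\langle R_-\rangle}{2\pi}.
\]
By Eq.~\eqref{eq:sumrules}, their sum proves Eq.~\eqref{eq:bulk}, and their difference tends to $C/2\pi$.

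Finally, condition (i) is typical. For a normal cluster, a fraction $d^2/|Q|$ of the states lies in the sector $\rho$. By character orthogonality, the mean of $|\tr\rho(\gamma)/d|^2$ with these weights is the inverse size of the conjugacy class of $\gamma$ in $Q$. Every $\gamma\neq1$ has infinitely many conjugates in $\Gamma$, so this mean tends to zero along normal clusters that satisfy (ii).

\emph{Appendix D: Optimality of the Chern Bound---}Let $\mathcal B$ be the space of holomorphic functions with finite norm $\|F\|^2=\int_\DD|F|^2(1-|z|^2)^2d^2z$. Its reproducing kernel is $(3/\pi)(1-z\bar z')^{-4}$. We use the sampling theorem for Bergman spaces~\cite{seip}: if a uniformly discrete set comes within a sufficiently small hyperbolic distance of every point, then the map
\[
(\mathsf SF)(x)=(1-|z_x|^2)^2F(z_x)
\]
from $\mathcal B$ to $\ell^2$ is bounded above and below. Choose $\Lambda$ to be such a set, made of finitely many $\Gamma$ orbits, and put $H=-\mathsf S\mathsf S^\dagger$. Explicitly,
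\[
H_{xy}=-\frac3\pi\,\frac{(1-|z_x|^2)^2(1-|z_y|^2)^2}{(1-z_x\bar z_y)^4},
\]
so $|H_{xy}|=(3/\pi)\cosh^{-4}(r_{xy}/2)$. This operator is $\Gamma$ invariant up to site phases, which a gauge transformation removes because $\Gamma$ acts freely. Its negative spectrum is separated from zero, and the corresponding spectral subspace is $\mathsf S\mathcal B$.

The hoppings decay as $e^{-2r}$, whereas the number of sites within distance $r$ grows as $e^r$. The right side of Eq.~\eqref{eq:average} is therefore finite for $O=H$, and the index argument of Appendix B applies for almost every $w$. Multiplication by $\varphi_w$ maps $\mathcal B$ bijectively onto the functions that vanish at $w$. Hence $R_+=0$ and $C=-1$, which forces $R_-=1$ and $\GG=1/2\pi$. The continuum analogue of $R_-=1$ is the known Hilbert--Schmidt norm of a Bergman-space Hankel operator~\cite{afp}.

Now discard all hoppings beyond a range $r_0$. As $r_0\to\infty$, the truncated Hamiltonian converges to $H$ in operator norm by the Schur test. The gap therefore persists, the projectors converge in norm, and the index is eventually $-1$. By Eq.~\eqref{eq:average}, the commutators with $\varphi_w$ converge in the norm $\langle\|\cdot\|_2^2\rangle^{1/2}$. The formula
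\[
[P,\varphi_w]=\oint\frac{d\zeta}{2\pi i}\,(\zeta-H)^{-1}[H,\varphi_w](\zeta-H)^{-1},
\]
with a fixed contour around the filled spectrum, transfers this convergence to $[P,\varphi_w]$. Thus $\GG\to1/2\pi$ along gapped finite-range models with $C=-1$. Complex conjugation reverses $C$, direct sums add both $C$ and $\GG$, and an on-site Hamiltonian has $C=\GG=0$. The infimum is therefore $|C|/2\pi$ for every integer $C$.

\end{document}
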